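\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,hyperref}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\ED}{\Omega E_D}
\newcommand{\PD}{\mathcal{P}_D}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\hyp}{{\rm hyp}}
\newcommand{\non}{{\rm nonhyp}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\im}{\mathrm{Im}\,}

\newtheorem{MainThm}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}{Claim}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Components of Prym eigenform loci]{Connected components of Prym eigenform loci in all strata}
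\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the classification of the connected components of McMullen's Prym eigenform loci $\ED(\kappa)$, for every stratum $\Hc(\kappa)$ and every discriminant $D$. Lanneau and Nguyen had treated $\Hc(4)$, $\Hc(2,2)^{\rm odd}$, $\Hc(1,1,2)$ and $\Hc(6)$. Their dichotomy according to $D$ modulo $8$ extends to the principal stratum in genus three. In genus four and five, by contrast, every non-empty locus of non-hyperelliptic type is connected. The components of hyperelliptic type are counted as well.
\end{abstract}
\maketitle

\section{Introduction}

Real multiplication on an Abelian surface survives the action of $\mathrm{GL}^+(2,\R)$ on an eigenform. McMullen proved this for Jacobians in genus two~\cite{Mc3}, and then for two-dimensional Prym varieties~\cite{Mc2}. He obtained in this way infinite families of invariant subvarieties in genus $2$, $3$, $4$ and $5$.

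An involution $\tau$ of a compact Riemann surface $X$ is a \emph{Prym involution} if the space $\Omega(X)^-$ of anti-invariant holomorphic forms has dimension two. The locus $\ED(\kappa)$ consists of the $(X,\omega)\in\Hc(\kappa)$ such that, for some Prym involution, $\omega\in\Omega(X)^-$ is an eigenform for a proper self-adjoint action of the quadratic order $\Ord_D$ on the Prym variety. Throughout, $D\equiv0,1 \bmod 4$ and $D\geq4$. For the elementary case $D=1$, see Remark~\ref{rk:small}.

\subsection{Genus two}
In genus two the loci $\ED$ and $\ED(1,1)$ are connected~\cite{Mc3}. By~\cite{Mc1}, the number of components of $\ED(2)$ is
$$
\nu(D)=\begin{cases}2&\text{if } D\equiv1 \bmod 8 \text{ and } D>9,\\ 1&\text{for the other discriminants } D\geq5.\end{cases}
$$
We put $\nu(x)=0$ if $x$ is not a discriminant $\geq5$.

\subsection{Higher genera}
Lanneau and Nguyen classified the components of $\ED(4)$ in~\cite{LN1} and of $\ED(6)$ in~\cite{LN3}. In~\cite{LN2} they proved that for $D\geq8$ each of $\ED(2,2)^{\rm odd}$ and $\ED(1,1,2)$ has one component if $D$ is even, two if $D\equiv1\bmod8$, and none if $D\equiv5\bmod8$. The same question for $\Hc(1,1,1,1)$ and for genus four and five is raised by Lanneau and M\"oller~\cite{LM}. The first results in genus five are due to Nenasheva~\cite{Nen}; as far as we know they concern $\Hc(4,4)$.

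We answer the question in all cases. For $\kappa=(2,2)$, $(3,3)$, $(1,1,2,2)$ or $(1,1,3,3)$, the superscript ``hyp'' means that $X$ is hyperelliptic and that the hyperelliptic involution fixes no zero of $\omega$. This condition is open and closed in $\ED(\kappa)$ (Proposition~\ref{prop:general}). The superscript ``nonhyp'' denotes the complement.

\begin{MainThm}\label{thm:main}
For every discriminant $D\geq4$, the number of connected components of $\ED(\kappa)$ is as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
g&\kappa&\text{number of components}\\ \hline
3&(1^4)&1 \text{ if $D$ is even},\ \ 2\text{ if } D\equiv1,\ \ 0\text{ if } D\equiv5\bmod8\\
 &(2,2)^\hyp&0\text{ if } D\equiv5\bmod8,\ \ \nu(D)+\nu(D/4)\text{ otherwise}\\ \hline
4&(1^6),\ (1^4,2),\ (2,2,2)&1\\
 &(1,1,2,2)^\non,\ (3,3)^\non&1\\
 &(1,1,4)&1\text{ if } D\geq5,\ \ 0\text{ if } D=4\\
 &(3,3)^\hyp&2\text{ if } D\equiv1\bmod8,\ \ 1\text{ otherwise}\\
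 &(1,1,2,2)^\hyp&\nu(D)\\ \hline
5&(1^8),\ (1^4,2,2),\ (2^4)&1\\
 &(1,1,3,3)^\non,\ (1,1,3,3)^\hyp&1\\
 &(4,4)&1\text{ if } D\geq5,\ \ 0\text{ if } D=4
\end{array}
$$
Apart from these and the four cases of~\cite{LN1,LN2,LN3}, all Prym eigenform loci of genus at least three are empty. In every stratum, loci with different discriminants are disjoint.
\end{MainThm}

\begin{Remark}
We claim no novelty for $(4,4)$, although the proof given here is independent of~\cite{Nen}. The entry $(2,2)^\hyp$ translates a theorem of Guti\'errez-Romo and Pardo~\cite{GP} into the language of discriminants; see also Le Fils~\cite{LeF}. The hardest cases are $(2,2,2)$, $(3,3)^\non$ and $(1,1,2,2)^\non$.
\end{Remark}

\subsection{Sextic models}
The method of~\cite{LN2} is to collapse zeros along saddle connections. Ours is algebraic. In genus four and five, the Prym variety of a generic eigenform is the Jacobian of a curve $y^2=f(x)$, and $\omega$ corresponds to $dx/y$. The fibres of the Prym map are known: see Barth~\cite{Barth} for genus three, Donagi~\cite{Don} and Frediani--Naranjo--Spelta~\cite{FNS} for genus four, and Verra~\cite{Verra} and Bruin~\cite{Bruin} for genus five. M\"oller~\cite{Mo} used related descriptions to study $\ED(4)$ and $\ED(6)$. We write down the equations of each stratum in these fibres. We then show that they remain irreducible when $f$ is restricted to the eigenforms of discriminant $D$.

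\subsection{Strategy of the proof}
\begin{enumerate}
\item In Section~\ref{sec:back} we isolate the surfaces with extra symmetries. In Section~\ref{sec:unique} we show that $(X,\omega)$ determines $D$.
\item In Section~\ref{sec:mod2} we treat the hyperelliptic loci and the strata $(1^4)$ and $(1^8)$, using invariants modulo $2$.
\item In Sections~\ref{sec:five} and~\ref{sec:four} we treat the strata whose fibre over a general $f$ is irreducible.
\item The two remaining loci, $(2,2,2)$ and $(3,3)^\non$, lead to six-sheeted covers of the genus two eigenform locus. In Section~\ref{sec:mono} we prove that their monodromy is transitive, by a computation near the cusps which is uniform in $D$.
\end{enumerate}

\section{Background}\label{sec:back}

\subsection{Prym triples}
Let $\PD(\kappa)$ be the space of triples $(X,\tau,\omega)$ as in the definition of $\ED(\kappa)$. We write $Y=X/\tau$ and $\Lambda=H^1(X,\Z)^-$. In genus $g=3,4,5$ the involution $\tau$ has $10-2g$ fixed points. The cup product on $\Lambda$ has type $(1,2)$ if $g=3$ and type $(2,2)$ if $g=4,5$~\cite[Ch.~12]{BL}.

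A zero of $\omega$ fixed by $\tau$ has even order, and the other zeros form $r$ pairs. Hence the only possible strata are those mentioned in Theorem~\ref{thm:main}, and $\Hc(2,4)$. In period coordinates $\PD(\kappa)$ is locally a linear space of dimension $r+2$, and it is $\mathrm{GL}^+(2,\R)$-invariant~\cite{Mc2}. Breaking up a zero~\cite{KZ} and its image under $\tau$ symmetrically does not change the absolute periods, so it produces eigenforms of the same discriminant.

The order $\Ord_D$ is the ring of all self-adjoint endomorphisms of $\Lambda$ that have $[\omega]$ as an eigenvector~\cite[\S3]{LN2}. We denote by $T$ its generator with eigenvalues $(D\pm\sqrt D)/2$, the larger one belonging to $\omega$. If the form on $\Lambda$ is a given multiple of a unimodular form, then $D$ determines the pair $(\Lambda,T)$ up to isomorphism~\cite[Theorem 4.4]{Mc3}.

The discriminant is a square if and only if
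$\Lambda_\omega=H^1(X,\Z)\cap(\R\,\mathrm{Re}\,\omega+\R\,\im\omega)$
has rank two. In that case $\omega$ is pulled back from an elliptic curve. The least degree $\delta(\omega)$ of such a map is the cup product of an oriented basis of $\Lambda_\omega$.

\begin{Lemma}\label{lm:degree}
If $g=4,5$ and $D$ is a square, then $\delta(\omega)=2\sqrt D$.
\end{Lemma}
\begin{proof}
Half the cup product is unimodular on $\Lambda$. So the orthogonal projection $\pi$ to $\Lambda_\omega\otimes\Q$ maps $\Lambda$ onto $\frac2\delta\Lambda_\omega$. Thus $\Ord_D=\Z[\frac\delta2\pi]$, whose discriminant is $\delta^2/4$.
\end{proof}

\subsection{Sextics}
Let $V$ be the space of polynomials of degree at most six, and $V^\circ$ the set of squarefree ones of degree five or six. We use the Taylor coefficients $f_i=f_i(a)$ defined by $f(a+u)=\sum f_iu^i$. A sextic is \emph{centered} if it has the form
$$
f=x^6+c_2x^4+c_3x^3+c_4x^2+c_5x+c_6 .
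$$
We also write $f(x)=f^+(x^2)+xf^-(x^2)$.

The map $f\mapsto(y^2=f(x),\,dx/y)$ identifies $\Omega\mathcal M_2$ with the quotient of $V^\circ$ by the substitutions $f\mapsto\alpha^{-2}f(\alpha x+\beta)$. The preimage $S_D\subset V^\circ$ of the genus two eigenform locus is therefore a smooth irreducible variety. It is invariant under the connected group $\GG$ of all substitutions $f\mapsto\gamma f(\alpha x+\beta)$. Its quintics correspond to $\ED(2)$. We use the following two facts.
\begin{enumerate}
\item[(S1)] $S_4$ consists of the $\GG$-translates of the even squarefree sextics. Indeed, $D=4$ means that $dx/y$ is pulled back from an elliptic curve by a double cover.
\item[(S2)] If $D\geq5$, then $S_D$ contains quintics. The sextics of $S_D$ near a quintic are $\GG$-equivalent to sextics near $x^5(x+1)$, as one sees by sending the large root to $-1$.
\end{enumerate}

\begin{Lemma}\label{lm:dim}
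Let $S$ be an irreducible variety and $\mathcal U\subset\C^n$ a Zariski open set. Suppose that $Z\subset S\times\mathcal U$ is defined by $c$ equations and that its fibres over $S$ have dimension at most $n-c$. Then every irreducible component of $Z$ dominates $S$. In particular, if the general fibre is irreducible, so is $Z$.
\end{Lemma}
\begin{proof}
Every component has dimension at least $\dim S+n-c$.
\end{proof}

\subsection{Special triples}
Suppose that $X$ is hyperelliptic, with involution $\iota$. Then $C=X/\tau\iota$ has genus two, and $\omega$ is the pullback of an eigenform $\omega_C$. The curve $X$ is the normalized fibre product of $C\to\PP^1$ with the double cover of $\PP^1$ branched at two points $p,p'$. Exactly $5-g$ of these are branch points of $C$, and the fixed points of $\tau$ lie above those. The fixed points of $\iota$ lie above the other branch points of $C$.

Conversely, any such $(C,\omega_C,\{p,p'\})$ defines a triple. For $g=4,5$ the pullback $H^1(C,\Z)\to\Lambda$ doubles the cup product, so it is bijective, and $\omega$ and $\omega_C$ have the same discriminant. Place the zeros of $\omega_C$ above $\infty$. The strata obtained are the following.
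\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll|ccc}
&&g=3&g=4&g=5\\ \hline
\omega_C\in\Hc(1,1),&\infty\notin\{p,p'\}&(1^4)&(1^6)&(1^8)\\
\omega_C\in\Hc(2),&\infty\notin\{p,p'\}&(2,2)^{\rm odd}&(1,1,2,2)^\non&(1^4,2,2)\\
\omega_C\in\Hc(1,1),&\infty\in\{p,p'\}&&(3,3)^\hyp&(1,1,3,3)^\hyp\\
\omega_C\in\Hc(2),&\infty\in\{p,p'\}&(2,2)^\hyp&(1,1,2,2)^\hyp&
\end{array}
\end{equation}

Now let $g=4,5$, and suppose that $\tau$ lies in a Klein group $\{1,\tau,\sigma,\sigma\tau\}$ with rational quotient. The genera of $X/\sigma$ and $X/\sigma\tau$ add up to two. So either $X$ is hyperelliptic, or both quotients are elliptic. In the second case we call the triple \emph{split}. A triple is \emph{general} if it is neither hyperelliptic nor split. In genus three, general just means non-hyperelliptic.

\begin{Proposition}\label{prop:general}
The loci labelled ``hyp'' are open and closed in $\PD(\kappa)$. In their complement, the triples that are not general form a meager set.
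\end{Proposition}
\begin{proof}
The hyperelliptic triples form a closed analytic subset. Counting parameters, its dimension is $r+1$ in the first two rows of~\eqref{eq:table} and $r+2$ in the last two.

Suppose that the split triples are not meager. After marking the surfaces, each mapping class is holomorphic on an analytic subset. By Baire's theorem, one involution $\sigma$ as above is then holomorphic on a non-empty open set. This set contains some $(X,\omega)$ and a segment of the Teichm\"uller geodesic generated by $\omega^2$. Teichm\"uller's uniqueness theorem gives $\sigma^*\omega^2=\omega^2$. So $\omega$ descends to $X/\sigma$ or to $X/\sigma\tau$, and $\delta(\omega)=2$. This contradicts Lemma~\ref{lm:degree}, since $D\geq4$.
\end{proof}

To prove that a locus is connected, we will cover a dense subset of it by an irreducible family of triples. The loci are $\C^*$-invariant, so it is enough to specify $\omega$ up to a scalar.

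\section{Uniqueness}\label{sec:unique}

\begin{Theorem}\label{thm:unique}
A Prym eigenform $(X,\omega)$ determines its discriminant. It also determines $\tau$ if $\kappa$ is $(2,2)^\hyp$, $(3,3)^\hyp$ or $(1,1,2,2)^\hyp$, or if $\kappa=(1^4)$ and $D\neq4$.
\end{Theorem}
\begin{proof}[Proof of Theorem~\ref{thm:unique}]
At most one involution of $X$ fixes a given point. In the cases $(4)$, $(2,2)^\hyp$ and $(1,1,2,2)^\hyp$, the zeros of highest order are fixed by $\tau$. In the case $(3,3)^\hyp$ they are fixed by $\tau\iota$. So $\tau$ is unique in these cases. For $(2,2)^{\rm odd}$ and $(1,1,2)$ the statement is~\cite[Corollary 3.2]{LN2}.

Let $g=4,5$. Whether $D$ is a square depends only on $\Lambda_\omega$. If it is a square, apply Lemma~\ref{lm:degree}. If not, $\Lambda\otimes\Q$ is the smallest rational subspace whose real span contains $\mathrm{Re}\,\omega$ and $\im\omega$. Hence $\Lambda$ and $D$ are determined.

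Finally let $\kappa=(1^4)$, and let $\tau_1\neq\tau_2$ be Prym involutions negating $\omega$. The cyclic group generated by $\tau_1\tau_2$ preserves $\omega$. If it acted freely, it would have order two and a quotient of genus two. Then $\tau_1\tau_2$ would have determinant $-1$ on $\Omega(X)$, whereas each $\tau_i$ has determinant $1$. So some element $\sigma\neq1$ of the group has a fixed point, which must be a simple zero. Then $\sigma$ is an involution with elliptic quotient. For either $\tau_i$, the restriction of $1+\sigma^*$ to $\Lambda$ is an element of $\Ord_D$ with eigenvalues $2$ and $0$. Thus $D=4$ for both.
\end{proof}

\section{Invariants modulo two}\label{sec:mod2}

\subsection{The lattice in genus three}
For $g=3$ put $\Lambda'=\{v\in\Lambda:\langle v,\Lambda\rangle\subset2\Z\}$. The invariant in the next lemma is the one used in~\cite{LN1,LN2}.

\begin{Lemma}\label{lm:lattice}
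Every self-adjoint endomorphism of $\Lambda$ acts on $\Lambda/\Lambda'$ by a scalar. Let $\varepsilon\in\Z/2$ be the scalar of $T$. Then $D\not\equiv5\bmod8$. The pair $(\Lambda,T)$ is determined by $D$ if $D$ is even, and by $(D,\varepsilon)$ if $D$ is odd.
\end{Lemma}
\begin{proof}
Take a symplectic basis with $\langle\alpha_i,\beta_i\rangle=i$ for $i=1,2$. A self-adjoint endomorphism has the form
$$
c\,\mathrm{Id}+\begin{pmatrix}e\,\mathrm{Id}&2B\\ B^*&0\end{pmatrix},
$$
where $B$ is an integral matrix with adjugate $B^*$. It acts on $\Lambda/\Lambda'$ by $c+e$. For $T$ we have $2c+e=D=e^2+8\det B$, and $\gcd(e,B)=1$ by properness. So $\varepsilon=(D+e)/2$, and the stated data determine $e$ modulo $4$.

Using $\mathrm{SL}(2,\Z)^2$, make $B=\mathrm{diag}(w,h)$ with $w\mid h$. The basis $(\alpha_1+\alpha_2,\beta_1,\alpha_2,\beta_2-2\beta_1)$ replaces $(w,h,e)$ by $(w,h-e-2w,e+4w)$. The entries of $B$ are now coprime, so we can make $w=1$. The same move and its inverse then change $e$ by any multiple of $4$.
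\end{proof}

\begin{Lemma}\label{lm:etale}
Let $(C,\omega_C)$ be a genus two eigenform of discriminant $D'$. Let $X$ be the unramified double cover given by a non-zero $\eta\in H^1(C,\Z/2)$. If $\eta$ is an eigenvector of $T$ modulo $2$, then the resulting triple has discriminant $D'$, and $\varepsilon$ is the eigenvalue of $\eta$. Otherwise its discriminant is $4D'$.
\end{Lemma}
\begin{proof}
Put $\Lambda_C=H^1(C,\Z)$. Then $\Lambda=\Lambda_C+\Z\frac\eta2$, with twice the form of $C$, and $\Lambda'\subset\Lambda_C\subset\Lambda$. By Lemma~\ref{lm:lattice}, self-adjoint endomorphisms of $\Lambda$ preserve $\Lambda_C$. So the order of $X$ is the stabilizer of $\Lambda$ in $\Z[T]$. It is $\Z[T]$ in the first case and $\Z[2T]$ in the second. The value of $\varepsilon$ can be read on $\Lambda/\Lambda_C$.
\end{proof}

\subsection{Hyperelliptic loci}

\begin{Proposition}\label{prop:hyp}
For the four loci labelled ``hyp'', the number of components of $\PD(\kappa)$ is the one given in Theorem~\ref{thm:main}.
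\end{Proposition}
\begin{proof}
By~\eqref{eq:table}, the spaces $\PD(1,1,3,3)^\hyp$ and $\PD(1,1,2,2)^\hyp$ fibre over $\ED(1,1)$ and $\ED(2)$. The fibres are connected, being parametrized by a free point of $\PP^1$. This settles these two cases.

The space $\PD(3,3)^\hyp$ is $\ED(1,1)$ with a marked Weierstrass point. Eigenforms in $\Hc(1,1)$ with a marking of $(\Lambda_C,T)$ form the complement of a proper analytic subset in a $\C^*$-bundle over $\mathbb H^2$, which is connected. So we must count the orbits of $\mathrm{Aut}(\Lambda_C,T)\simeq\mathrm{SL}(2,\Ord_D)$ on the six Weierstrass points. (For square $D$ the answer is noted in~\cite{KM}.)

The $15$ pairs of Weierstrass points are the non-zero vectors of $\Lambda_C/2\simeq(\Ord_D/2)^2$. Elementary matrices act transitively on the unimodular vectors, which are those that are not eigenvectors of $T$. There are $15$, $12$ or $9$ of them, according as $D\equiv5\bmod8$, $D$ is even, or $D\equiv1\bmod8$.

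An intransitive group on six points has no orbit of more than $10$ pairs. So the action is transitive in the first two cases. For even $D$, the three eigenvectors therefore form a perfect matching. If $D\equiv1\bmod8$, then $\Lambda_C/2$ is the orthogonal sum of two symplectic eigenplanes. Their non-zero vectors form two disjoint invariant triangles, and the nine other pairs form one orbit. Hence there are exactly two orbits of points.

The space $\PD(2,2)^\hyp$ consists of forms in $\Omega E_{D'}(2)$ with a marked regular Weierstrass point. The class $\eta$ is the pair formed by this point and the zero. Over each component of $\Omega E_{D'}(2)$, we must count the orbits of the affine group on five points.

For $D'\geq9$, by~\cite[Theorem 1.1]{GP}, the affine group acts as a dihedral group of order $10$, $8$ or $12$ in the three cases above. Such subgroups of $S_5$ have one, two and two orbits respectively. For $D'=5$ and $8$, the rotations of $y^2=x^5-1$ and $y^2=x^5-x$ give at most one and two orbits. By the previous paragraph, $\eta$ is an eigenvector for $0$, $1$ or $2$ of the five points. So there is always one orbit of non-eigenvectors, and there is one orbit of eigenvectors unless $D'\equiv5\bmod8$. Lemma~\ref{lm:etale} now gives the count.
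\end{proof}

\subsection{Principal strata in odd genus}

\begin{Proposition}\label{prop:principal}
Let $g=3$ or $5$. The triples in $\PD(1^{2g-2})$ with a given isomorphism class of $(\Lambda,T)$ form a connected or empty set. The number of components of $\PD(1^4)$ is the one given in Theorem~\ref{thm:main}.
\end{Proposition}
\begin{proof}
We use the linear systems of~\cite{Barth,Verra}. Let $(d_1,d_2)$ be the type of $\Lambda$, so that $d_1d_2=g-1$. For a triple, let $A$ be the quotient of $\Jac(X)$ by the image of $\Jac(Y)$. Then $H^1(A,\Z)=\Lambda$. The class of the cycle $X$ in $A$ is the polarization of type $(d_1,d_2)$ determined by the cup product on $\Lambda$.

If $p\neq p'$ have the same image in $A$, then $p+\tau p'\sim p'+\tau p$. When $X$ is not hyperelliptic, this forces $p$ and $p'$ to be fixed by $\tau$. So $X\to A$ is birational onto a curve of arithmetic genus $d_1d_2+1=g$, and is an embedding.

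Fix $(\Lambda,T)$. The marked pairs $(A,\omega)$ are parametrized by a $\C^*$-bundle $\mathcal B$ over $\mathbb H^2$. The theta functions with characteristics $(c,0)$, where $c\in\frac1{d_1}\Z\times\frac1{d_2}\Z$, are all even. They span a complete linear system $\PP^{g-2}$, and every curve in the polarization class is a translate of one of its members.

Let $\mathcal U\subset\mathcal B\times\PP^{g-2}$ be the set where the curve is smooth, $\omega$ has simple zeros on it, and no non-trivial translation preserves it. Its complement is analytic, so $\mathcal U$ is connected or empty. The finite group of translations preserving the linear system acts faithfully on it. Hence the triples preserved by a translation depend on fewer than $g+1=r+2$ parameters, and form a meager set.

For any other non-hyperelliptic triple, translate $X$ into the linear system. Then $\tau$ extends to $A$ as $\zeta\mapsto\zeta_0-\zeta$. Since $-1$ also preserves $X$, we get $\zeta_0=0$, and the triple comes from $\mathcal U$. The topological type of the curve with its involution and its map to $A$ is constant over $\mathcal U$. So all of $\mathcal U$ maps to our set, with dense image. This proves the first assertion.

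The class of $(\Lambda,T)$ is locally constant. For $g=3$, each class allowed by Lemma~\ref{lm:lattice} occurs, by Lemma~\ref{lm:etale} applied to a form in $\ED(1,1)$.
\end{proof}

\section{Genus five}\label{sec:five}

\subsection{Symmetric matrices}
Let $(X,\tau,\omega)$ be a general triple of genus five. Then $Y$ is a plane quartic, because an unramified double cover of a hyperelliptic curve is a Klein cover of $\PP^1$. Complete $\omega$ to a basis $(\omega',\omega)$ of $\Omega(X)^-$, and let $z=(z_1,z_2,z_3)$ be a basis of $\Omega(Y)$.

We recall the following from~\cite[\S\S4--5]{Bruin} and~\cite[Exercises VI.F]{ACGH}. There are ternary quadratic forms $Q_x=Q_0+xQ_1+x^2Q_2$ such that the canonical curve $X\subset\PP^4$ is the intersection of the cones
\begin{equation}\label{eq:cones}
Q_x(z)=(\omega'+x\omega)^2,\qquad x\in\C .
\end{equation}
The polynomial $f=-\det Q_x$ lies in $V^\circ$, and the curve $C:y^2=f(x)$ parametrizes the rulings of these cones. The resulting map $C\to W^1_4(X)\subset\mathrm{Pic}^4(X)$ identifies $\Jac(C)$ with the principally polarized Prym variety.

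\begin{Lemma}\label{lm:five}
The form $\omega$ corresponds to a multiple of $dx/y$. A point where the conics $Q_1$ and $Q_2$ meet with multiplicity $n$ gives two zeros of order $n$, and all zeros arise in this way. Conversely, if $-\det Q_x\in V^\circ$ and $Q_0,Q_1,Q_2$ have no common zero, then~\eqref{eq:cones} defines a general triple.
\end{Lemma}
\begin{proof}
The tangent space to $W^1_4$ at $L$ is annihilated by the image of $H^0(L)\otimes H^0(K-L)$ in $H^0(K)$. For a ruling of a cone of rank four, this image consists of the linear forms vanishing at the vertex. It therefore contains $\omega'+x\omega$. So this form, pulled back to $C$, vanishes above $x$. Letting $x\to\infty$ gives the first assertion. The zero scheme of $\omega$ is $\{Q_1=Q_2=0,\ \omega'^2=Q_0\}$, which gives the second.

For the converse, $(\omega',\omega)\neq0$ and $z\neq0$ at each point of~\eqref{eq:cones}. At a point where the Jacobian matrix drops rank, some quadric of the net is singular. Its part in $(\omega',\omega)$ is then degenerate, so it is one of the cones, with $x\in\PP^1$. There $z\in\ker Q_x$ and $\partial_xQ_x(z)=2\omega(\omega'+x\omega)=0$. Thus $x$ is a multiple root of the binary sextic $\det Q_x$, a contradiction. Hence $X$ is a smooth canonical curve of genus five. The involution $(\omega',\omega)\mapsto-(\omega',\omega)$ is free, and $z$ is injective on the quotient.
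\end{proof}

\subsection{Normal forms}

\begin{Proposition}\label{prop:five}
For $\kappa=(1^8)$, $(1^4,2,2)$, $(2^4)$ and $(1,1,3,3)^\non$, the space $\PD(\kappa)$ is non-empty and connected. The same holds for $(4,4)$ if $D\geq5$, while $\mathcal P_4(4,4)$ is empty.
\end{Proposition}
\begin{proof}
By Proposition~\ref{prop:general} we may restrict to general triples. We are free to change the basis $(e_1,e_2,e_3)$ dual to $z$, and to make affine changes of $x$.

\smallskip\noindent{\bf Case $(2^4)$.}
The pencil spanned by $Q_1,Q_2$ is bitangent, so it contains a double line. This is not $Q_2=\omega^2$, since $X$ spans $\PP^4$. After translating $x$, the form $Q_1$ is a non-zero multiple of $z_3^2$. On $z_3=0$ the form $Q_2$ is non-degenerate and has no common zero with $Q_0$. Diagonalize these two binary forms, and take $e_3$ orthogonal to $e_1,e_2$ for $Q_2$. Then
$$
Q_x=\begin{pmatrix}x^2-t_1&0&\beta_1\\0&x^2-t_2&\beta_2\\ \beta_1&\beta_2&k(x)\end{pmatrix},\qquad
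\frac{-f}{(x^2-t_1)(x^2-t_2)}=k(x)-\sum_{i=1}^2\frac{\beta_i^2}{x^2-t_i},
$$
with $t_1\neq t_2$, $\deg k\leq2$ and $k'(0)\neq0$. The $t_i$ are the roots of $f^-$.

Conversely, let $f\in S_D$ be such that $f^-$ is a quadratic with distinct roots. Partial fractions give such a matrix, unique up to order and signs, and its three conics have no common zero. The condition on $f$ is $f_5(f_3^2-4f_1f_5)\neq0$ at $a=0$. It holds for a general translate of any sextic. So it defines a non-empty open subset of $S_D$, which is irreducible.

\smallskip\noindent{\bf A normal form at a multiple zero.}
Suppose that $Q_1$ and $Q_2$ meet non-transversally at $e_1$, and scale so that $Q_0(e_1)=1$. Choose $e_2$ orthogonal to $e_1$ for all three forms. Then
\begin{equation}\label{eq:normal}
Q_x=\begin{pmatrix}1&0&\ell\\0&u&m\\ \ell&m&k\end{pmatrix},\qquad f=u(\ell^2-k)+m^2,
\end{equation}
where $\ell,u,m,k$ are polynomials of degree at most two. In this proof, subscripts on them denote coefficients. Since $\deg f\geq5$, we have $\deg\ell=2$ and $\deg u=\deg f-4$. Scale $e_3$ and $e_2$ to make $\ell$ and $u$ monic. Add multiples of $e_1,e_2$ to $e_3$, so that $\ell_0=0$ and $m$ has no term of degree $\deg u$.

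A monic quartic is uniquely of the form $\ell^2-k$. Hence these matrices correspond bijectively to the $(f,u,m)$ with $f$ monic and $u\mid f-m^2$.

\smallskip\noindent{\bf Case $(1^4,2,2)$.}
If $f$ is a quintic, then $(u,m)$ depends on two parameters. Such triples depend on $\dim\ED(2)+2=4<r+2$ parameters and can be ignored. If $f$ is a sextic, the pairs $(u,m)$ are the Mumford coordinates of an open subset of $\Sym^2C$. This is an irreducible surface given by two equations in $\C^4$, so Lemma~\ref{lm:dim} applies.

\smallskip\noindent{\bf Cases $(4,4)$ and $(1,1,3,3)^\non$.}
Translate $x$ so that $\ell=x^2$. On the conic $Q_2$ near $e_1$, the coordinate $z_2$ is a local parameter and $z_3=O(z_2^2)$, with exact order two if $\deg u=2$. Moreover
$Q_1=u_1z_2^2+2m_1z_2z_3+k_1z_3^2$.
So the intersection multiplicity is at least three if and only if $u=x^2-t$ for some $t$. In this case $f$ is a centered sextic with $c_3=-k_1$, and the divisibility condition reads
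$$
f^+(t)=m_1^2t+m_0^2,\qquad f^-(t)=c_3t+c_5=2m_0m_1 .
$$

The multiplicity is four if and only if $m_1=0$ and $c_3\neq0$. Then $f$ determines $t$ and $\pm m_0$, and the three conics have no common zero. So the general triples in $(4,4)$ are parametrized by the centered $f\in S_D$ with $c_3\neq0$. This set is empty for $D=4$ by (S1). For $D\geq5$ it is irreducible, and non-empty by (S2).

The multiplicity is three if and only if $\mu=m_1^2\neq0$. Then $\pm m$ is determined by a point of the curve
$$
4t\mu^2-4f^+(t)\mu+f^-(t)^2=0,\qquad (t,\mu)\in\C\times\C^* .
$$
The three coefficients have no common root, as $x^2\nmid f$. If $f^-=0$, the curve is $t\mu=f^+(t)$. Otherwise its discriminant in $\mu$ is $16\prod(t-x_i^2)$, where the $x_i$ are the roots of $f$. This is not a square, since $f$ is squarefree and not even. So the curve is always irreducible, and Lemma~\ref{lm:dim} applies.

\smallskip\noindent{\bf Conclusion.}
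Connectedness for $(1^8)$ is Proposition~\ref{prop:principal}. For $D\geq5$, breaking up the zeros of a general triple in $(4,4)$ shows that the other loci are non-empty. For $D=4$, take $(\ell,u,m,k)=(x^2,x^2-1,x,1)$ in~\eqref{eq:normal}. Then $f=x^6-x^4+1$ and the conics have no common zero. This gives a point of $(1,1,3,3)^\non$, whose zeros we break up.
\end{proof}

\section{Genus four}\label{sec:four}

\subsection{The bigonal construction}
Let $f\in V^\circ$ and $C:y^2=f(x)$. An involution $j$ of $\PP^1$ is \emph{admissible} if it does not exchange two distinct branch points of $C$. For such $j$ put
$$
X_{f,j}=\{P_1+P_2\in\Sym^2C:\ x(P_2)=j(x(P_1))\},\qquad \omega=\frac{dx_1}{y_1}+\frac{dx_2}{y_2},
$$
and let $\tau$ be induced by the hyperelliptic involution $\iota$ of $C$. The next lemma is a case of the bigonal construction~\cite{Don,FNS}. We include a proof in order to keep track of $\omega$.

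\begin{Lemma}\label{lm:bigonal}
The general triples of genus four and discriminant $D$ are exactly the $(X_{f,j},\tau,\omega)$ with $f\in S_D$ and $j$ admissible.
\end{Lemma}
\begin{proof}
In local coordinates, $X=X_{f,j}$ can be singular only at a sum of two distinct Weierstrass points. So it is smooth. Let $t$ be a coordinate on $\PP^1/j$. The curve $\tilde X$ of ordered pairs has function field $\C(x,\sqrt{f(x)},\sqrt{f(jx)})$, and is irreducible because $j$ does not preserve the branch set. The curve $Y$ has function field $\C(t,\sqrt N)$, where $N(t)=f(x)f(jx)$. It has six branch points, so genus two.

The forms on $\tilde X$ negated by $(\iota,\iota)$ are the sums of pullbacks from the two factors. Hence restriction from $\Sym^2C$ gives $\Omega(C)\simeq\Omega(X)^-$, and $X$ has genus four. The map $H^1(C,\Z)\to\Lambda$ doubles the cup product. Indeed, $\tilde X$ has degree two over $X$ and over each factor, and the mixed terms vanish because $(\iota,1)$ changes their sign. So this map is bijective, and $\omega$ has discriminant $D$ if and only if $f\in S_D$.

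The fixed points of $\tau$ are the $P+\iota P$ above the two fixed points of $j$. Thus the branch points $p_1,p_2\in Y$ are not conjugate under the hyperelliptic involution of $Y$, and the triple is general.

Conversely, take a general triple. Write $\C(X)=\C(Y)(\sqrt h)$, and let $\bar h$ be the conjugate of $h$ over the hyperelliptic subfield $\C(t)$. The norm $h\bar h$ is not a square, as $X$ is not a Klein cover of the $t$-line. So it has odd order at exactly two points, and $\C(t,\sqrt{h\bar h})$ is a rational field $\C(x)$ with an involution $j$. The functions $y_{1,2}=\sqrt h\pm\sqrt{\bar h}$ satisfy $y_1^2=\varphi(x)$ and $y_2^2=\varphi(jx)$ for a rational function $\varphi$. So $X$ is obtained as above from $C:y^2=\varphi(x)$. Since $\Omega(C)\simeq\Omega(X)^-$, the curve $C$ has genus two. Since $Y$ has genus two, $j$ is admissible. Finally, choose the equation of $C$ so that $\omega$ corresponds to $dx/y$.
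\end{proof}

\subsection{The zeros}
With $u=x-a$, the involution $j$ has one of two forms. To each we attach a polynomial $R$.

\smallskip\noindent{\bf Type I:} $u\mapsto b/u$ with $b\neq0$. Put $t=u+b/u$ and
$$
R(t)=f_6t^3+f_5t^2+\Big(f_4-2bf_6-\frac{f_0}{b^2}\Big)t+\Big(f_3-bf_5-\frac{f_1}{b}\Big).
$$
With $\Phi(u)=f(a+u)/u^2$, this means $\Phi(u)-\Phi(b/u)=(u-b/u)R(t)$.

\smallskip\noindent{\bf Type II:} $u\mapsto-u$. Put $t=u^2$ and $R(t)=f_5t^2+f_3t+f_1$. This means $f(a+u)-f(a-u)=2uR(t)$.

\begin{Lemma}\label{lm:zeros}
Regard $R$ as a binary cubic. A root of multiplicity $n$ gives two zeros of $\omega$ of order $n$, except that in Type II the root $t=\infty$ gives one zero of order $2n$. There are no other zeros.
\end{Lemma}
\begin{proof}
The divisor of $\omega$ is the pullback of an effective divisor $E$ of degree three on $Y$. The square $\omega^2$ descends to a quadratic differential with divisor $2E-p_1-p_2$. If $E$ were a fibre of $t$ plus a point $p$, then $2p\sim p_1+p_2$, and $p_1,p_2$ would be conjugate. So $t$ is injective on the support of $E$.

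The norm of $\omega^2/dt^2$ from $Y$ to the $t$-line is
$$
\Big(\frac{dx_1^2/y_1^2-dx_2^2/y_2^2}{dt^2}\Big)^2=\mathrm{const}\cdot\frac{R(t)^2}{\mathfrak d(t)N(t)^2},
$$
where $\mathfrak d=t^2-4b$ in Type I and $\mathfrak d=t$ in Type II. On the affine line, $\mathfrak d$ accounts for $p_1,p_2$, and $N^2$ accounts for the zeros of $dt^2$. So $t_*E$ is the divisor of $R$ there. Comparing degrees, the same holds at $\infty$.

It remains to decide when $\omega$ vanishes at a fixed point $P+\iota P$. Write $dx/y=\psi(v)dv$ in a local coordinate at $P$ adapted to $j$. Then $\omega=(\psi(v)+\psi(-v))dv$ if $P\neq\iota P$, and $\omega=(\psi(v)+i\psi(iv))dv$ if $P=\iota P$. So $\omega$ vanishes there if and only if $x(P)=\infty$.
\end{proof}

Put $G(f,a)=f_3^2-4f_1f_5$. As a polynomial in $a$, it has degree six if $f$ is a sextic and degree four if $f$ is a quintic. Lemma~\ref{lm:zeros} gives the following equations.
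\begin{equation}\label{eq:strata}
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll|ll}
\multicolumn{2}{c|}{\text{Type I}}&\multicolumn{2}{c}{\text{Type II}}\\ \hline
(1^6)&R\text{ has simple roots}&(1^4,2)&f_5\neq0,\ G\neq0\\
(1,1,2,2)&R\text{ has a double and a simple root}&(2,2,2)&f_5\neq0,\ G=0\\
(3,3)&R\text{ has a triple root}&(1,1,4)&f_5=0,\ f_3\neq0\\
&&(6)&f_5=f_3=0
\end{array}
\end{equation}

\begin{Proposition}\label{prop:easy}
The spaces $\PD(1^6)$ and $\PD(1^4,2)$ are non-empty and connected. So is $\PD(1,1,4)$ for $D\geq5$. The spaces $\mathcal P_4(1,1,4)$ and $\PD(2,4)$ are empty.
\end{Proposition}
\begin{proof}
The general triples of the first two loci are parametrized by non-empty Zariski open subsets of $S_D\times\C\times\C^*$ and $S_D\times\C$. For $(1,1,4)$, the polynomial $f$ must be a sextic and $a$ must be the barycenter of its roots. This gives an open subset of $S_D$. It is empty for $D=4$ by (S1). For $D\geq5$ it is non-empty by (S2): for $x^5(x+1)$ the barycenter $-1/6$ is not the midpoint of two roots, and $f_3(-1/6)\neq0$. Finally, $(2,4)$ occurs neither in~\eqref{eq:table} nor in~\eqref{eq:strata}. We conclude by Proposition~\ref{prop:general}.
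\end{proof}

\subsection{The discriminant curve}
Let $f$ be a centered squarefree sextic, so that $f_5=6a$, and let $j$ be of Type I. Then $R=(t+2a)^3-E_2t/b^2-E_1/b$, where
$$
E_1=f'(a)-b(12a^3+4c_2a+c_3-6ab),\qquad E_2=f(a)-b^2(3a^2+c_2-2b).
$$
The discriminant of $R$ is $\Delta/b^6$, where
$$
\Delta=4E_2^3-27b^2(2aE_2-bE_1)^2 .
$$
Give $a$ and $b$ the weights $1$ and $2$. The parts of top weight of $E_1$, $E_2$ and $\Delta$ are
\begin{equation}\label{eq:top}
6a(a^2-b)^2,\qquad(a^2-b)^2(a^2+2b),\qquad4(a^2-b)^8(a^2+8b).
\end{equation}

\begin{Lemma}\label{lm:disc}
The polynomial $\Delta\in\C[a,b]$ is irreducible. The system $E_1=E_2=0$ has at most six solutions, and they all have $b\neq0$.
\end{Lemma}
\begin{proof}
Let $x_i$ be a root of $f$. At $(x_i,0)$ the functions $(E_2,b)$ are local coordinates, and $E_1\neq0$. With weights $4$ and $3$ for these coordinates, the lowest part of $\Delta$ is $4E_2^3-27f'(x_i)^2b^4$. So $\Delta$ is analytically irreducible at this point, with multiplicity three.

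Let $K$ be a non-constant factor of $\Delta$. By~\eqref{eq:top}, its weighted degree is an even number $2n$, and $K(a,0)$ has degree exactly $2n$. Now $K(a,0)$ divides $\Delta(a,0)=4f(a)^3$, and at each $(x_i,0)$ either $K$ or $\Delta/K$ is a unit. Hence $2n=3k$, where $k$ is the number of points $(x_i,0)$ on $K=0$. So $3$ divides $n$.

If $\Delta$ were reducible, it would therefore have a factor with $n=3$ and $k=2$. Write it as $K=\sum_{i=0}^3K_i(a)b^{3-i}$, with $\deg K_i\leq2i$. It has triple points at, say, $(x_1,0)$ and $(x_2,0)$. So $K_i$ is a constant multiple of $((a-x_1)(a-x_2))^i$, and $K$ is a cubic form in $b$ and $(a-x_1)(a-x_2)$. It splits into three factors vanishing at $(x_1,0)$. This contradicts the local irreducibility.

By~\eqref{eq:top}, a non-constant common factor of $E_1$ and $E_2$ would have a power of $a^2-b$ as its top part. On $b=0$ it would give a non-constant common factor of $f'$ and $f$. So the system has finitely many solutions, none with $b=0$. With $\beta=a^2-b$, the equations $E_1=0$ and $2E_2-aE_1=0$ read
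\begin{equation}\label{eq:beta}
2c_3a^2+(6\beta^2+4c_2\beta+2c_4)a+c_3\beta+c_5=0,\qquad (c_3\beta-c_5)a=2c_6-2c_2\beta^2-4\beta^3 .
\end{equation}
For generic coefficients the second equation determines $a$. The first then becomes a polynomial of degree six in $\beta$, with leading coefficient $8c_3$. Isolated solutions persist under perturbation, so the bound six holds for every squarefree $f$.
\end{proof}

\begin{Proposition}\label{prop:1122}
The space $\PD(1,1,2,2)^\non$ is non-empty and connected.
\end{Proposition}
\begin{proof}
Consider the hypersurface $\mathrm{disc}(R)=0$ in $S_D\times\C\times\C^*$. Its fibre over a sextic is an irreducible curve. Its fibre over a quintic has dimension at most one, since the discriminant has the leading polar term $f_5^2f_0^2/b^4$. By Lemma~\ref{lm:dim}, the hypersurface is irreducible.

The general triples of our locus are parametrized by an open subset of it. This subset is non-empty. Indeed, only finitely many points of $\Delta=0$ give a triple root. Moreover the inadmissible involutions lie on the smooth curves $b=(x_i-a)(x_{i'}-a)$, whereas the irreducible curve $\Delta=0$ is singular.
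\end{proof}

\section{Monodromy of the six-sheeted covers}\label{sec:mono}

The aim of this section is the following result.

\begin{Theorem}\label{thm:six}
The spaces $\PD(2,2,2)$ and $\PD(3,3)^\non$ are non-empty and connected for all $D\geq4$.
\end{Theorem}

We compute monodromy along pencils of singular sextics, and then push the loops into $S_D$. These pencils correspond to the boundary curves in Bainbridge's compactification of the Hilbert modular surface~\cite{Bain}. We obtain them from the gradients of the odd theta functions, as in~\cite{CFG,MZ}.

\subsection{Pencils at the cusps}
For $s\in\C^3$, put $\rho_i=e^{2\pi\sqrt{-1}\,s_i}$ and
$$
\Pi(s)=\begin{pmatrix}s_1+s_3&s_3\\ s_3&s_2+s_3\end{pmatrix}.
$$
Assume that $\im\Pi(s)>0$. Let $A_s=\C^2/(\Z^2+\Pi(s)\Z^2)$, with coordinates $\zeta_1,\zeta_2$, and put $\xi_1=\zeta_2$, $\xi_2=-\zeta_1$, $\xi_3=\zeta_1-\zeta_2$.

Let $F_s$ be the product of the linear terms at the origin of the six odd theta functions, divided by $(\rho_1\rho_2\rho_3)^{1/2}$. It is a binary sextic in $\zeta$. Classically, if $A_s$ is a Jacobian, the roots of $F_s$ are the branch points of the canonical map to $\PP(T_0A_s)$. If $A_s$ is a product, $F_s$ is a cube.

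\begin{Lemma}\label{lm:theta}
The function $F_s$ is $\Z^3$-periodic. After multiplying it by a fixed constant, the following holds for each cyclic permutation $(i,j,m)$ of $(1,2,3)$. As $\im s_i,\im s_j\to\infty$ with $\im s_m$ bounded below,
$$
F_s-\xi_i^2\xi_j^2\big(\xi_m^2-\rho_m(\xi_i-\xi_j)^2\big)\longrightarrow0\qquad\text{uniformly.}
$$
\end{Lemma}
\begin{proof}
Up to a constant, each linear term is
$$
\sum\pm(n_1\zeta_1+n_2\zeta_2)\,\rho_1^{n_1^2/2}\rho_2^{n_2^2/2}\rho_3^{n_3^2/2},\qquad n_3=-n_1-n_2,
$$
where $(n_1,n_2)$ runs over a non-zero class of $\frac12\Z^2/\Z^2$. In each class exactly one of $n_1,n_2,n_3$ is an integer. Each class carries two odd characteristics, whose signs differ by the parity of that integer.

Factor out $(\rho_j\rho_m)^{1/8}$ from the two series with $n_i\in\Z$, and likewise for the other classes. All remaining exponents are non-negative. As $\rho_i,\rho_j\to0$, the six series tend to constant multiples of $\xi_i$ (twice), $\xi_j$ (twice) and $\xi_m\pm\rho_m^{1/2}(\xi_i-\xi_j)$. This proves the limit. An integer translation of $s$ permutes the odd theta functions up to constants. So it multiplies $F_s$ by a constant, and the limit shows that this constant is $1$.
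\end{proof}

Fix $w_1,w_2>0$ and let $\omega_w=w_1d\zeta_1+w_2d\zeta_2$. Substitute $\zeta=(\frac{1+x}{w_1},\frac{1-x}{w_2})$, so that $x=\infty$ is the kernel of $\omega_w$. This makes $F_s$ an element of $V$. If $\omega_w$ is an eigenform of discriminant $D$ and $F_s$ is not a cube, then $F_s\in S_D$. The zeros of $\xi_1,\xi_2,\xi_3$ are
$$
x_1=1,\qquad x_2=-1,\qquad x_3=\frac{w_1-w_2}{w_1+w_2}\in(-1,1).
$$
For $m=3$ the limit in Lemma~\ref{lm:theta} is $\phi_{\rho_3}$, where
\begin{equation}\label{eq:pencil}
\phi_\rho=\xi_1^2\xi_2^2\big((1-\rho)\xi_3^2+4\rho\,\xi_1\xi_2\big)=(x^2-1)^2\big(\epsilon(x^2-1)+px+q\big).
\end{equation}
Here $(p:q)=(-2x_3:1+x_3^2)$ is a real constant with $p^2\neq q^2$, and $q/\epsilon$ is a M\"obius function of $\rho$. The member $\rho=1$ is a cube, and the members $\rho=0,\infty$ are squares. For $\rho\neq1$ the roots $\pm1$ have multiplicity exactly two. The pencils for $m=1,2$ have the same description after a real affine change of $x$.

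Suppose now that $D=l^2+4k$ with $k,l\in\Z$ and $k\geq1$. Put
\begin{equation}\label{eq:humbert}
w=\Big(\frac{\sqrt D-l}{2},\,1\Big),\qquad H_{k,l}=\{s:\ s_2=ks_1+(k+l-1)s_3\}.
\end{equation}
The vector $w$ is an eigenvector of $M=\left(\begin{smallmatrix}-l&k\\1&0\end{smallmatrix}\right)$, and on $H_{k,l}$ we have $M^{\mathsf T}\Pi=\Pi M$. Thus $M^{\mathsf T}$ generates a proper self-adjoint action of $\Ord_D$ on $A_s$, with eigenform $\omega_w$.

Take a loop $\rho(\theta)$ in $\C\setminus\{0,1\}$ and lift it to a path $s_3(\theta)$. Keep $s_1$ fixed with large imaginary part, and define $s_2$ by~\eqref{eq:humbert}. The endpoints of this path differ by an element of $\Z^3$. So Lemma~\ref{lm:theta} gives the following lifting property.
\begin{enumerate}
\item[(L)] $F_{s(\theta)}$ is a \emph{closed} loop in $S_D$, which converges uniformly to $\phi_{\rho(\theta)}$ as $\im s_1\to\infty$.
\end{enumerate}
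If $k+l-1\geq1$, the same holds for the pencil $m=1$, with $s_1$ and $s_3$ exchanged.

\subsection{Proof of Theorem~\ref{thm:six} for $\kappa=(2,2,2)$}

\begin{Lemma}\label{lm:quartic}
For general $\rho$, the polynomial $G(\phi_\rho,a)$ has a double root at $a=0$ and four simple roots. Loops in $\rho$ permute these four roots transitively.
\end{Lemma}
\begin{proof}
Expanding~\eqref{eq:pencil} gives $G=16a^2G_0$, where
$$
G_0=4a^2(4a^2-3)\,\epsilon^2+4a\big((4a^2-2)p+aq\big)\,\epsilon+\big((5a^2-1)p^2+4apq+q^2\big).
$$
Fix real $p,q$ with $p^2\neq q^2$. Since $G_0=q^2-p^2\neq0$ at $a=0$, it suffices to show that $G_0$ is irreducible in $\C[a,\epsilon]$.

A common root of the three coefficients would satisfy $4a^2=3$ and $p=-aq$. The last coefficient would then be $q^2/16\neq0$. So they have no common root. The discriminant in $\epsilon$ is
$$
-16a^2(a^2-1)(4p^2a^2+8pqa+p^2+3q^2).
$$
The values of the last factor at $a=\pm1$ add up to $10p^2+6q^2>0$. So the discriminant has a simple root and is not a square.
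\end{proof}

Let $D\geq5$, and let $Z=\{G=0\}\subset S_D\times\C$. By Lemma~\ref{lm:dim}, every irreducible component of $Z$ dominates $S_D$. A simple root of $G(f,\cdot)$ is a smooth point of $Z$. It lies on a unique component, and stays on it under continuation. To prove that $Z$ is irreducible, it is enough to find $f$ with six simple roots on one component.

Use~\eqref{eq:humbert} with $l\in\{0,1\}$. Then $k\geq1$ and $k+l-1\geq1$. Let $\mathcal R\subset H_{k,l}$ be the connected region where $\im s_1$ and $\im s_3$ exceed a large constant. On $\mathcal R$, the sextic $F_s$ is close to $\xi_1^2\xi_2^2\xi_3^2$. By the formula $G=16a^2G_0$, applied to each pair of roots, the polynomial $G$ of this square has double roots at the three midpoints $(x_i+x_j)/2$. So over $\mathcal R$ the roots of $G$ form three separate pairs $\mathcal A_{12}$, $\mathcal A_{13}$, $\mathcal A_{23}$.

By Lemma~\ref{lm:quartic} and (L), on some non-empty open subset of $\mathcal R$ the four roots $\mathcal A_{13}\cup\mathcal A_{23}$ are simple and lie on one component $Z'$. For a pair, lying on $Z'$ is an analytic condition on $s$. So both pairs lie on $Z'$ over all of $\mathcal R$, and they are simple outside a proper analytic subset.

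The pencil $m=1$ shows in the same way that $\mathcal A_{12}\cup\mathcal A_{13}$ is generically simple and lies on one component. This component shares $\mathcal A_{13}$ with $Z'$, so it equals $Z'$. Hence $Z$ is irreducible.

For $f=x^5(x+1)$ we have $G=16a^4(16a^2+16a+5)$. Its non-real roots are not midpoints of roots of $f$, and satisfy $f_5\neq0$. By (S2), the open subset of $Z$ that parametrizes the general triples in $(2,2,2)$ is non-empty.

If $D=4$, take $f$ centered and even. Then $f_5=6a$ and
$$
G=16a^2(16a^4+4c_2a^2+c_2^2-3c_4).
$$
The solutions with $f_5\neq0$ are parametrized freely by $(a,c_2,c_6)$. Since $R$ does not depend on $c_6$, the involution is admissible for general $c_6$. This is again a non-empty irreducible family. \qed

\subsection{Proof of Theorem~\ref{thm:six} for $\kappa=(3,3)^\non$}
If $f$ is a quintic, $t=\infty$ is a simple root of $R$. So only sextics give a triple root.

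Let first $D=4$, with $f$ centered and even. The equations~\eqref{eq:beta} become $a\,(f^+)'(\beta)=0$ and $f^+(\beta)=\beta\,(f^+)'(\beta)$. As $f$ is squarefree, they force $a=0$ and $f^+(\beta)\neq0$. The solutions are parametrized by $(\beta,c_2,c_4)$. Two roots exchanged by $j$ would give the root $t=0$ of $R$, and so would be $\pm\sqrt\beta$. Thus $j$ is admissible, and the case $D=4$ is proved.

From now on $D\geq5$. To extend the equations over the quintics, put $b=f_6^2v$ and
$$
P=f_6^2f_3-\tfrac1{27}f_5^3,\qquad Q=f_6f_4-\tfrac13f_5^2 .
$$
For a sextic, $R$ has a triple root if and only if
\begin{equation}\label{eq:Z}
f_1=v(P-f_6^4f_5v),\qquad f_0=f_6^3v^2(Q-2f_6^4v).
\end{equation}
Let $Z\subset S_D\times\C^2$ be the set of solutions $(f,a,v)$. The group $\GG$ acts on $Z$ and preserves each irreducible component. Over a quintic, the equations are $f(a)=0$ and $v=-27f'(a)/f_5^3$. So there are five simple solutions, one for each regular Weierstrass point.

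By Lemmas~\ref{lm:disc} and~\ref{lm:dim}, every component of $Z$ dominates $S_D$, and their degrees add up to at most six. We will show that one component has degree at least five, and that all degrees are even.

\subsubsection*{Solutions near a double root}
Let $x_*$ be a root of $f_*\in V$ of multiplicity exactly two. For $f$ near $f_*$, let $x_c$ be the critical point of $f$ near $x_*$. The first equation of~\eqref{eq:Z} gives $a=x_c+\frac{P}{2f_2}v+O(v^2)$. The second becomes
\begin{equation}\label{eq:local}
f(x_c)+v^2W(v,f)=0,\qquad W(0,f)=\frac{U}{4f_2},\qquad U=P^2-4f_2f_6^3Q,
\end{equation}
where $W$ is holomorphic and the Taylor coefficients are taken at $x_c$.

Suppose that $U(f_*,x_*)\neq0$. Then every squarefree $f$ near $f_*$ has exactly two solutions near $(x_*,0)$, both simple. We call them the \emph{pair at} $x_*$. Consider a loop of squarefree polynomials that stays close to a loop of such $(f_*,x_*)$. By~\eqref{eq:local}, it exchanges the pair if and only if $f(x_c)/W(0,f)$ has odd winding number.

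For the polynomial~\eqref{eq:pencil} at $x_*=1$, we have
$$
(f_2,\dots,f_6)=(4p+4q,\ 8\epsilon+8p+4q,\ 12\epsilon+5p+q,\ 6\epsilon+p,\ \epsilon),
$$
and therefore
\begin{equation}\label{eq:U}
729\,U=p^3\big(p(p+18\epsilon)^2-216(p+q)\epsilon^2\big).
\end{equation}
If the polynomial is the square of a cubic, then $q=\epsilon+p^2/(4\epsilon)$, and
\begin{equation}\label{eq:Usq}
729\,U=p^3(p-6\epsilon)^3 .
\end{equation}
This vanishes only if the third root $-p/(2\epsilon)$ is $0$ or $-3$. The function $U$ is covariant under $\GG$. Hence, if a sextic has three double roots that are not in arithmetic progression, then $U\neq0$ at each of them.

\begin{Claim}\label{cl:pair}
Let $w_1\neq w_2$ and $i\in\{1,2\}$. Consider a sequence of points $s$ with $F_s\in S_D$, such that $\im s_1,\im s_2\to\infty$ and $\rho_3\to\rho_*\in\C\setminus\{0,1\}$. Assume that $U(\phi_{\rho_*},x_i)\neq0$. Then, far enough along the sequence, the pair at $x_i$ over $F_s$ lies on one component of $Z$.
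\end{Claim}
\begin{proof}[Proof of Claim~\ref{cl:pair}]
By the symmetry $x\mapsto-x$ we may take $x_i=1$. Since $x_3\neq0$, the ratio $p/\epsilon$ is a coordinate on the pencil. The last factor of~\eqref{eq:U} has the two simple zeros
$$
p/\epsilon=-18\pm\sqrt{216(p+q)/p}\,.
$$
Their sum is $-36$, so one of them differs from both $0$ and $6$. By~\eqref{eq:Usq}, it gives a simple zero $\rho'\in\C\setminus\{0,1\}$ of $U(\phi_\rho,1)$. Choose a closed Jordan domain $\mathcal D\subset\C\setminus\{0,1\}$ with $\rho_*$ on its boundary, $\rho'$ in its interior, and no other zero.

Deform $\Pi(s)$ to $\Pi(s)+\mu\,\hat w\hat w^{\mathsf T}$, where $\hat w=(w_2,-w_1)$. The periods $(w,\Pi w)$ of $\omega_w$ do not change, so it remains an eigenform of discriminant $D$. The entry $s_3$ changes by $-\mu w_1w_2$. Choosing a branch of $\log(\rho/\rho_*)$ on $\mathcal D$, we obtain maps $\mathcal D\to S_D$ which send $\rho_*$ to $F_s$. By Lemma~\ref{lm:theta}, they converge uniformly to $\rho\mapsto\phi_\rho$.

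The function $f(x_c)$ has no zero on $\mathcal D$, since the polynomials are squarefree. So its winding number along $\partial\mathcal D$ is $0$. That of $W(0,f)$ is $1$. Hence the pair is exchanged.
\end{proof}

\begin{Claim}\label{cl:five}
Some component of $Z$ has degree at least five.
\end{Claim}
\begin{proof}[Proof of Claim~\ref{cl:five}]
The locus $\ED(2)$ contains an L-shaped polygon with opposite sides glued~\cite{Mc1}. Its two horizontal cylinders have distinct circumferences $w_1,w_2$. Each core curve contains two regular Weierstrass points. We show that the two corresponding solutions lie on one component.

Take the two core curves as the first half of a symplectic basis, so that the form is $\omega_w$. Stretch the surface vertically. This is a path in $\ED(2)$, along which each of the five solutions stays on its component. The surfaces converge to the irreducible stable curve obtained by pinching the core curves~\cite{Masur}. So the diagonal entries of $\im\Pi$ tend to infinity, while the off-diagonal entry of $\Pi$ stays bounded~\cite[Ch.~III]{Fay}.

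Along a subsequence, the quintics $F_s$ therefore converge to some $\phi_{\rho_*}$. This limit has $\epsilon=0$ and $p\neq0$, so $U=p^6/729\neq0$ at $x_1$ and $x_2$. The pair at $x_i$ consists of the solutions attached to the two roots that tend to $x_i$. By the proof of Lemma~\ref{lm:theta}, the odd characteristics of these roots differ by half the $i$-th core curve. So these roots are the two Weierstrass points on that curve, and Claim~\ref{cl:pair} applies to them.

The same argument applies to the two vertical cylinders. The four core curves join the five regular Weierstrass points in a chain. Hence all five solutions lie on one component.
\end{proof}

\begin{Claim}\label{cl:even}
Every component of $Z$ has even degree.
\end{Claim}
\begin{proof}[Proof of Claim~\ref{cl:even}]
Use~\eqref{eq:humbert} with $l\in\{0,-1\}$. Then $w_1>w_2$ and $0<x_3<1$. So $U\neq0$ at all three double roots of $\phi_0$. Fix a small $\rho_*\neq0$, and take $s\in H_{k,l}$ with $\rho_3=\rho_*$ and $\im s_1$ large. The pairs at $x_1,x_2,x_3$ are six simple solutions. They make up the whole fibre of $Z$ over $F_s$, and over all nearby points.

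By Claim~\ref{cl:pair}, each of the first two pairs lies on a single component. For the third, the critical value of $\phi_\rho$ near $x_3$ has a simple zero at $\rho=0$. Indeed, its derivative there is the value of $4\xi_1^3\xi_2^3$ at $x_3$. So the loop given by (L) for the circle $|\rho|=|\rho_*|$ exchanges the pair at $x_3$. Thus every component meets the fibre in a union of pairs.
\end{proof}

By Claims~\ref{cl:five} and~\ref{cl:even}, some component has degree six. Hence $Z$ is irreducible.

It remains to find an admissible solution. The sextics of $S_D$ near a quintic carry solutions. If $j$ exchanges two roots, they give the triple root of $R$, so their midpoint is the barycenter of all the roots. This does not happen near $x^5(x+1)$, and we conclude by (S2). \qed

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the spaces of triples $\PD(\kappa)$, the hyperelliptic entries of the table are Proposition~\ref{prop:hyp}, and the entry $(1^4)$ is Proposition~\ref{prop:principal}. The other entries in genus five are Proposition~\ref{prop:five}. Those in genus four are Propositions~\ref{prop:easy} and~\ref{prop:1122} and Theorem~\ref{thm:six}. The only further stratum allowed by Section~\ref{sec:back} is $\Hc(2,4)$, which Proposition~\ref{prop:easy} excludes.

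The forgetful map $\PD(\kappa)\to\ED(\kappa)$ is continuous, proper and surjective. The label ``hyp'' does not depend on $\tau$. So the hyperelliptic loci are open and closed in $\ED(\kappa)$, and the entries equal to $0$ or $1$ carry over. Whenever an entry exceeds $1$, the map is bijective by Theorem~\ref{thm:unique}, hence a homeomorphism. The same theorem shows that loci with different discriminants are disjoint.
\end{proof}

\begin{Remark}\label{rk:small}
The discriminants left aside here or in~\cite{LN2} are elementary. In genus three, Lemma~\ref{lm:lattice} excludes $D=5$. For $D=4$ it gives $(w,h,e)=(1,0,2)$ and $\delta(\omega)=2$, so only the principal stratum occurs. For $D=1$ it gives $B=0$. Then $\Jac(X)$ would be a polarized product, which is impossible.

In genus four and five, $D=1$ means that the Prym variety is a polarized product. The triple is then split, and $\omega$ comes from one factor. So $X$ is given by $y_1^2=g_1(t)$, $y_2^2=g_2(t)$, with $\omega=dt/y_1$, where $g_1,g_2$ are squarefree binary quartics with $5-g$ common roots. This family is connected and lies in the principal stratum.
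\end{Remark}

\end{document}
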